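\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Global reductions of Segre structures]{Global reductions of $\beta$-integrable\\ 2-Segre structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\AJ}{\mathfrak{J}}
\newcommand{\Seg}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{S^1\cdot\GL(n,\R)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
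\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the global torsion-free $\HH$-reductions of a compact $\beta$-integrable $(2,n)$-Segre structure whose $\beta$-surfaces are compact with finite fundamental group, provided that one reduction is Fano. The twistor bundle is then the complement of a totally real submanifold $P\subset\CP^{n+1}$, and the reductions are the quadrics which miss $P$. The structure need not be flat or close to flat. If a reduction satisfies Bryant's positivity condition, a single such $\beta$-surface suffices, and none has to be assumed when the holonomy is unimodular. Locally, positive reductions always exist.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the global torsion-free reductions of Segre structures on compact manifolds.

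A $(2,n)$-Segre structure on a $2n$-manifold $M$ identifies each tangent space with $\R^2\otimes\R^n$, up to the action of $\GL(2,\R)\otimes\GL(n,\R)$. It is $\beta$-integrable if every $n$-plane $x\otimes\R^n$ is tangent to a submanifold all of whose tangent planes have this form. The maximal such submanifolds are the $\beta$-surfaces. Bryant~\cite{Bryant} found that torsion-free $\HH$-structures of this kind which satisfy a positivity condition are locally the spaces of geodesics of generalised Finsler structures of constant flag curvature $1$. Mettler~\cite{Mettler} identified the torsion-free $\HH$-reductions with the complex hypersurfaces that are sections of a twistor bundle $X\to M$, and deduced that they exist locally. He also determined the global ones for the flat structure on the Grassmannian $G_2^+(\R^{n+2})$. There $X=\CP^{n+1}\setminus\RP^{n+1}$, and the reductions are the quadrics without real points.

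Curved global examples come from deforming $\RP^{n+1}\subset\CP^{n+1}$. LeBrun and Mason~\cite{LM} showed for $n=2$ that such deformations account for all $\beta$-integrable structures near the flat one. Lam~\cite[Theorem~1.5]{Lam} extended this to every $n$, again near the flat structure. The closest non-perturbative result known to us is~\cite[Theorem~D]{LM}, which concerns $n=2$: a scalar-flat indefinite K\"ahler surface whose null geodesics are all embedded circles arises from holomorphic discs in $\CP^3$.

Our main result holds for every $n\geq 2$ and involves no smallness assumption. Call a $\beta$-surface \emph{spherical} if it is compact with finite fundamental group. \emph{If $M$ is compact, its $\beta$-surfaces are spherical and one torsion-free reduction makes $M$ a Fano manifold, then $X=\CP^{n+1}\setminus P$ for a totally real submanifold $P$, and the torsion-free reductions are precisely the quadrics disjoint from $P$} (Theorem~\ref{main}). The Fano condition is necessary for this conclusion.

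A positive reduction is Fano, and in its presence the hypothesis on the $\beta$-surfaces can be weakened considerably. \emph{One spherical $\beta$-surface forces all of them to be spherical. They are automatically spherical if the holonomy lies in $S^1\cdot\mathrm{SL}(n,\R)$, and also on the whole connected component of the homogeneous example in the space of positive structures} (Theorem~\ref{positive}). We show moreover that the existence of a global positive reduction is an open condition (Proposition~\ref{open}). Finally, we sharpen the local theorem of~\cite{Mettler}: the curvature of a local reduction can be prescribed at a point, so that positive reductions always exist locally (Theorem~\ref{local}).

Two questions are left open. We do not know whether a compact positive structure can have no spherical $\beta$-surface at all, nor whether every compact simply connected structure with spherical $\beta$-surfaces has a global reduction.

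The structure equations are set up in \S\ref{sec:def} and the local result is proved in \S\ref{sec:local}. In \S\ref{sec:spherical} we compactify the twistor bundle and identify the compactification. Positive reductions and their Finsler structures are the subject of \S\ref{sec:positive}.

\begin{remark}
Compactifying $X$ by collapsing the $\beta$-surfaces in its boundary is the method of LeBrun and Mason~\cite{LM}, and the local model for it was studied in~\cite{EG}. Burns and Leung~\cite{BL} used the theorem of Kobayashi and Ochiai to identify a related compactification of the Grauert tube of a Riemannian Zoll sphere. Lemma~\ref{leafspace} adapts the usual proof that a simply connected space of constant curvature $1$ is a sphere, see~\cite{Shen} for the Finsler case. Pang~\cite{Pang} showed that a compact simply connected leaf of a Legendre foliation is a sphere. According to~\cite[Remark~1.1]{Mettler}, the count of parameters in Corollary~\ref{finsler} was studied in unpublished notes of Bryant by means of Kodaira's deformation theory.
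\end{remark}

\section{2-Segre structures and their reductions}\label{sec:def}

\subsection{Definitions}

Throughout, $n\geq 2$ and $M$ is a smooth connected $2n$-manifold. A \emph{$2$-Segre structure} $\Seg$ on $M$ is a $\GL(2,\R)\otimes\GL(n,\R)$-structure. Its \emph{$\beta$-planes} are the tangent $n$-planes of the form $x\otimes\R^n$. A \emph{$\beta$-surface} is a maximal connected immersed submanifold whose tangent spaces are $\beta$-planes. All $2$-Segre structures in this article are \emph{$\beta$-integrable}, that is, each $\beta$-plane is tangent to a $\beta$-surface.

\begin{defi}
A $\beta$-surface is \emph{spherical} if it is compact and has finite fundamental group. The structure $\Seg$ is \emph{spherical} if all of its $\beta$-surfaces are.
\end{defi}

We identify $\R^2\otimes\R^n$ with $\C^n$. A \emph{reduction} of $\Seg$ is a subbundle $R$ with structure group $\HH$. It determines an almost complex structure $J$ on $M$ and an orientation of the factor $\R^2$. Passing from $J$ to $-J$ reverses this orientation. We therefore fix an orientation and only consider the reductions which induce it. These are the sections of a disc bundle $\rho:X\to M$, the \emph{twistor bundle}. We will use the following result.

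\begin{theorem}[{\cite[Theorems 2.1 and 3.1]{Mettler}}]\label{mettler}
The manifold $X$ carries a canonical complex structure $\AJ$ for which the fibres of $\rho$ are holomorphic discs. A reduction is torsion-free if and only if the image of the corresponding section is a complex hypersurface.
\end{theorem}

\subsection{The structure equations of a reduction}

Let $R$ be a torsion-free reduction with tautological $\C^n$-valued form $\zeta=\mu+\i\nu$. It has a connection, consisting of a real $1$-form $\alpha$ and a $\mathfrak{gl}(n,\R)$-valued $1$-form $\phi$, such that
\begin{equation}\label{struc}
\d\zeta=-(\i\alpha+\phi)\wedge\zeta .
\end{equation}
Equivalently, $\d\mu=\alpha\wedge\nu-\phi\wedge\mu$ and $\d\nu=-\alpha\wedge\mu-\phi\wedge\nu$. The connection is unique. Indeed, the difference of two would be a matrix of $(1,0)$-forms that is real up to a multiple of the identity. It is then a multiple $\lambda$ of the identity, and $\lambda\wedge\zeta=0$ gives $\lambda=0$.

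Each coframe in $R$ determines the $\beta$-plane $\nu=0$. This identifies the bundle $B\to M$ of $\beta$-planes with $R/\GL(n,\R)$, a principal $\R/\pi\Z$-bundle with connection form $\alpha$. Let $V$ be the vertical vector field with $\alpha(V)=1$ and $\Phi_t$ its flow. On the lift of a $\beta$-surface we have $\nu=0$, hence $\alpha\wedge\mu=0$, hence $\alpha=0$. Thus the $\beta$-surfaces are the leaves of the foliation $\F$ of $B$ given by $\alpha=\nu=0$. In particular the semibasic form $\d\alpha$ vanishes on all $\beta$-planes, which means that
\begin{equation}\label{curv}
\d\alpha=b_{ij}\,\nu^i\wedge\mu^j=-\tfrac{\i}{2}\,b_{ij}\,\zeta^i\wedge\bar\zeta^j
\end{equation}
for a real symmetric matrix of functions $b=(b_{ij})$ on $R$.

\begin{defi}
A torsion-free reduction is \emph{positive} if $b$ is positive definite. If $M$ is compact, the reduction is \emph{Fano} if $(M,J)$ has ample anticanonical bundle.
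\end{defi}

This is the positivity condition of~\cite{Bryant}. Let $N\to M$ be the Hermitian line bundle associated to the character $e^{\i\varphi}\cdot g\mapsto e^{2\i\varphi}$. Its connection form is $2\i\alpha$, so $N$ is holomorphic by \eqref{curv}, and it is a positive line bundle if $b>0$. The bundle $K_M^{-2}$ is associated to the character $e^{2\i n\varphi}(\det g)^2$, and therefore
\begin{equation}\label{chern}
2c_1(M)=n\,c_1(N).
\end{equation}
It follows that a positive reduction of a compact structure is Fano, and that $N$ is ample for every Fano reduction.

\subsection{The geometry of the $\beta$-surfaces}

On a leaf $\Sigma$ of $\F$ the form $\phi$ defines a torsion-free connection $\nabla$, and $b$ defines the quadratic form $b(\mu,\mu)$. The normal bundle $TB/T\F$ is flat along $\Sigma$ for the Bott connection, whose parallel transport is the linear holonomy of $\F$. By \eqref{struc} and \eqref{curv}, a normal field $v$ with $a=\alpha(v)$ and $c=\nu(v)$ is parallel if and only if
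\begin{equation}\label{bott}
\d a+b(c,\mu)=0,\qquad \d c+\phi\,c-a\mu=0 .
\end{equation}
Let $\tilde\Sigma$ be the universal cover and $W\simeq\R^{n+1}$ the space of parallel normal fields on it. Define $y:\tilde\Sigma\to W$ by letting $y(x)$ be the parallel field which equals $V$ at $x$. By \eqref{bott} the covariant derivative of $V$ has components $(0,-\mu)$, and
\begin{equation}\label{hess}
\nabla\d y=-b\,y .
\end{equation}
Consequently the induced map $[y]$ to the sphere of rays in $W$ is a local diffeomorphism which sends $\nabla$-geodesics into great circles. If $\tilde\Sigma$ is compact, then $[y]$ is a diffeomorphism, because $n\geq2$.

\subsection{The twistor bundle}

Relative to $R$, every reduction is given by a coframe $\zeta+w\bar\zeta$ with $|w|<1$. Here $w$ transforms as a section of $N$, so $X$ is the open unit disc bundle of $N$ and $R$ is its zero section, which we identify with $M$. Put
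$$
\chi=\zeta+w\bar\zeta,\qquad \kappa=\d w+2\i w\alpha .
$$
From \eqref{struc} and \eqref{curv} we obtain
\begin{equation}\label{twistor}
\d\chi=-(\i\alpha+\phi)\wedge\chi+\kappa\wedge\bar\zeta,\qquad
\d\kappa=-2\i\alpha\wedge\kappa+w\,b_{ij}\,\chi^i\wedge\bar\zeta^j .
\end{equation}
Comparing with~\cite[Proposition 2.1 and Lemma 2.1]{Mettler}, the forms $\chi^1,\ldots,\chi^n,\kappa$ span the $(1,0)$-forms of $\AJ$. They are smooth on the closed disc bundle $\bar X$. We identify $B$ with $\partial\bar X$ by sending a coframe to the point $w=-1$ in that coframe. Then $\Phi_t$ becomes multiplication by $e^{2\i t}$.

\section{Reductions with prescribed curvature}\label{sec:local}

\begin{theorem}\label{local}
Let $f$ be a coframe of a $\beta$-integrable $2$-Segre structure at $p\in M$, and let $b_0$ be a real symmetric $(n\times n)$-matrix. On a neighbourhood of $p$ there is a torsion-free reduction which contains $f$ and satisfies $b(f)=b_0$.
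\end{theorem}

\begin{proof}
By Theorem~\ref{mettler}, a local complex hypersurface transverse to the fibres of $\rho$ gives a torsion-free reduction $R$ near $p$ which contains $f$. We work in a local section of $R$ through $f$. Choose holomorphic coordinates $(z^1,\ldots,z^n,\tau)$ on $X$, centred at $p$, such that $M=\{\tau=0\}$ and such that $\d z^j=\zeta^j$ and $\d\tau=\d w$ at $p$. For a real symmetric matrix $S$, the hypersurface $\tau=\frac12S_{jk}z^jz^k$ is the graph of a function
$$
w=s=\tfrac12S_{jk}z^jz^k+O(|z|^3).
$$
It defines a torsion-free reduction $R'$ with coframe $\chi$, and $f\in R'$. On the graph we may write $\kappa=(1-|s|^2)\,t_j\chi^j$ with $t_j=S_{jk}z^k+O(|z|^2)$. Since $(1-|s|^2)\bar\zeta=\bar\chi-\bar s\chi$, equation \eqref{twistor} becomes
$$
\d\chi^i=-\Big((\i\alpha+\lambda)\delta^i_j+\phi^i_j+t_j\bar\chi^i+\bar t_j\chi^i\Big)\wedge\chi^j,\qquad \lambda=(\bar t_j+\bar s\,t_j)\chi^j .
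$$
The connection of $R'$ therefore has $\alpha'=\alpha+\Im\lambda$. At $p$ we have $\d\lambda=S_{jk}\bar\zeta^k\wedge\zeta^j=-2\i S_{jk}\nu^j\wedge\mu^k$. Hence $b'(f)=b(f)-2S$, and $S$ is arbitrary.
\end{proof}

Taking $b_0>0$ and applying the construction of~\cite{Bryant} gives the following statement, which in~\cite{Mettler} is conditional on the existence of a positive reduction.

\begin{corollary}
Every $\beta$-integrable $2$-Segre structure is locally the space of geodesics of a generalised Finsler structure of constant flag curvature $1$.
\end{corollary}

\section{The spherical case}\label{sec:spherical}

In this section $M$ is compact, $\Seg$ is spherical and $R$ is a Fano reduction. Recall that a Fano manifold is simply connected. We will use the theorem of Kobayashi and Ochiai~\cite{KO}: if $c_1(M)=\iota h$ for an ample integral class $h$, then $\iota\leq n+1$, and if $\iota=n$, then $M$ is a smooth quadric with hyperplane class $h$.

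\subsection{The space of $\beta$-surfaces}

Write $c_1(N)=kh$ with $h$ primitive and $k\geq1$. As $B$ is the circle bundle of $N$, the group $\pi_1(B)$ is cyclic of order $k$ and is generated by a fibre. By \eqref{chern} we have $c_1(M)=\frac{nk}{2}h$, so $k\leq3$.

\begin{lemma}\label{leafspace}
We have $k\in\{2,3\}$. The leaves of $\F$ are the fibres of an $S^n$-bundle $B\to P$ over a closed manifold $P$. Moreover $\pi_1(P)=\Z/k$, and the universal cover $\tilde P$ is homeomorphic to $S^{n+1}$.
\end{lemma}

\begin{proof}
The universal cover $\tilde B$ is compact and its deck group is generated by $\psi=\Phi_\pi$. The leaves in $\tilde B$ are compact with finite fundamental group. By Reeb stability~\cite[Chapter 2]{MM} their space $\tilde P$ is a compact orbifold, and it is simply connected as an orbifold since $\tilde B$ is simply connected. The fundamental group of a leaf acts faithfully on $W$, because $[y]$ is an equivariant diffeomorphism. So the regular points of $\tilde P$ are the simply connected leaves.

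Let $q$ be a regular point with leaf $\Sigma\simeq S^n$, and define
$$
E:\Sigma\times[0,\pi]\to\tilde P,\qquad E(x,t)=\text{the leaf through }\Phi_t(x).
$$
Under $(x,t)\mapsto\Phi_t(x)$ the forms $\alpha$ and $\nu$ pull back to $\d t$ and $-\sin t\,\mu$. Hence $E$ is a local diffeomorphism into orbifold charts for $0<t<\pi$. In a chart centred at $q$ we have $E(x,t)=t\,y(x)+O(t^2)$, so near $t=0$ the map $E$ is a system of polar coordinates at $q$. In the same way, near $t=\pi$ it is a system of polar coordinates at the regular point $\psi(q)$. Collapsing the two ends, we get a map $S^{n+1}\to\tilde P$ which locally lifts to homeomorphisms into orbifold charts. By compactness it is an orbifold covering, and hence an isomorphism.

Thus $\tilde P$ is a manifold homeomorphic to $S^{n+1}$, and $\psi(q)\neq q$ for every $q$. In particular $k\neq1$. So $k$ is prime, the deck group acts freely on $\tilde P$, and we let $P$ be the quotient.
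\end{proof}

\subsection{Compactifying the twistor bundle}

Let $Z=X\sqcup P$ be the compact Hausdorff space obtained from $\bar X$ by collapsing the fibres of $\partial\bar X=B\to P$. Note that $Y=Z\setminus M$ deformation retracts onto $P$.

\begin{lemma}\label{blowdown}
The complex structure $\AJ$ extends to $Z$, and $P\subset Z$ is a smooth totally real submanifold.
\end{lemma}

\begin{proof}
Write $|w|=e^{-2r}$, so that $\bar X\setminus M=B\times[0,\infty)$. In a local section of $R$, let $\partial_j,\bar\partial_j$ be the vector fields dual to $\zeta^j,\bar\zeta^j$, and denote their horizontal lifts to $N$ by the same symbols. The annihilator of $\chi$ and $\kappa$ is spanned by
$$
L_0=\partial_r-\i V,\qquad L_j=\bar\partial_j-w\,\partial_j\quad(1\leq j\leq n).
$$
We have $[L_0,L_j]=0$, and along $B$ the $L_j$ span $T\F\otimes\C$.

Let $x=(x^0,\ldots,x^n)$ be local coordinates on $P$, regarded as functions on $B$. By Borel's lemma there is a smooth $\C^{n+1}$-valued function $z$ with Taylor series $\sum_l(\i r)^lV^lx/l!$ along $B$. Then $L_0z=O(r^\infty)$. The function $L_jz$ vanishes on $B$ and satisfies $L_0L_jz=O(r^\infty)$, so $L_jz=O(r^\infty)$ as well.

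Now $z=x+\i r\,Vx+O(r^2)$, and on each leaf $Vx$ is the map $y$. Since $[y]$ is a diffeomorphism, $z$ lifts, after shrinking its domain, to a diffeomorphism onto a neighbourhood of part of the boundary in the oriented real blow-up of $\R^{n+1}\subset\C^{n+1}$. It therefore defines a chart on $Z$ in which $P=\R^{n+1}$ and $|\Im z|$ is comparable to $r$.

We have $L_0\bar z=-2\i y+O(r)$ and $L_j\bar z=-2\i rL_jy+O(r^2)$, so the matrix of these derivatives has an inverse of size $O(1/r)$. In the chart, the $(0,1)$-vectors of $\AJ$ are thus spanned by fields
$$
\frac{\partial}{\partial\bar z^a}+A^b_a\frac{\partial}{\partial z^b},
$$
where $A$ and all its derivatives are $O(|\Im z|^\infty)$. Extending $A$ by zero gives a smooth almost complex structure for which $\R^{n+1}$ is totally real. It is integrable by continuity, and the Newlander--Nirenberg theorem provides holomorphic charts. Their transition maps are continuous and holomorphic away from $P$, hence holomorphic.
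\end{proof}

The manifold $Z$ is not known to be K\"ahler at this stage. We use instead the following facts. A compact connected complex manifold is Moishezon if it has a Hermitian line bundle $\LL$ whose curvature is semipositive and somewhere positive~\cite{Siu,Demailly}. For such a bundle, $H^q(K\otimes\LL)=0$ for $q>0$~\cite{GR,Siu}. Finally, Moishezon manifolds have a Hodge decomposition~\cite{Ueno}.

\begin{proposition}\label{projective}
We have $k=2$, and there is a biholomorphism $Z\to\CP^{n+1}$ which takes $M$ to a smooth quadric.
\end{proposition}

\begin{proof}
Since $P$ has real codimension at least $3$, the manifold $Z$ is simply connected and $H^2(Z,\Z)$ injects into $H^2(X,\Z)=H^2(M,\Z)$. The normal bundle of $M$ is $N$, so \eqref{chern} gives $2c_1(Z)=(n+2)[M]$. The cokernel of the intersection map $H_2(Z,\Z)\to\Z$ with $M$ is $H_1(Y,\Z)=\Z/k$. Hence $[M]$ is $k$ times a primitive class, which restricts to $h$ and which we also call $h$. Thus $c_1(Z)=\iota h$, where $\iota=(n+2)k/2$ is an integer.

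Let $\sigma$ be the section of $\OO(M)$ defining $M$. Extend a positively curved metric on $N$ to $\OO(M)$ and multiply it by $\exp(-C|\sigma|^2)$. For large $C$ the curvature is positive near $M$. Now replace the weight $v=-\log|\sigma|^2$ by a convex nondecreasing function of $v$ which is constant outside this neighbourhood and equals $v$ close to $M$. The new metric is semipositive, and positive near $M$. So $Z$ is Moishezon, and $H^1(Z,\OO)=0$ because $b_1(Z)=0$. It follows that there is a line bundle $\LL$ with
$$
\LL^k=\OO(M),\qquad K_Z=\LL^{-\iota},\qquad H^q(Z,\LL^l)=0\quad\text{for }q>0,\ l>-\iota .
$$
Negative powers of $\LL$ have no sections. Hence the Euler characteristic of $\LL^l$, a polynomial in $l$ of degree at most $n+1$, vanishes for $-\iota<l<0$ and equals $1$ for $l=0$. This forces $\iota\leq n+2$, so $k=2$ and $\iota=n+2$.

Now $c_1(M)=nh$, so $M$ is a smooth quadric and $\LL|_M=\OO(1)$. As $H^0(Z,\LL^{-1})=H^1(Z,\LL^{-1})=0$, the sections of $\LL|_M$ extend uniquely to $Z$. Choose a basis $s=(s_0,\ldots,s_{n+1})$ of $H^0(Z,\LL)$ such that $\sum s_j^2$ vanishes on $M$. Then $\sum s_j^2=c\,\sigma$ for a constant $c$. Let $\hat Z=\{t^2=\sigma\}\subset\LL$ be the double cover of $Z$ branched along $M$, and consider the holomorphic map
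$$
f=[s:t]:\hat Z\to\mathcal{Q}=\Big\{\sum s_j^2=c\,t^2\Big\}\subset\CP^{n+2}.
$$
The preimage of the hyperplane section $t=0$ is $M$. It is mapped isomorphically onto that section, and $f$ is a local biholomorphism along it. So $f$ has degree one.

Both $K_{\hat Z}$ and $f^*K_{\mathcal{Q}}$ are the pullback of $\LL^{-n-1}$. Over the smooth locus of $\mathcal{Q}$, the Jacobian of $f$ is therefore a holomorphic function. It is constant, because every function holomorphic near a compact connected hypersurface with ample normal bundle is constant. Hence $f$ is a biholomorphism over the smooth locus. If $c\neq0$, then $\mathcal{Q}$ is smooth, and dividing by $t\mapsto-t$ shows that $[s]:Z\to\CP^{n+1}$ is the required map.

Suppose that $c=0$. The unbranched double cover $\hat Y=\hat Z\setminus M$ of $Y$ is homotopy equivalent to $\tilde P$. The map $s/t$ from $\hat Y$ to the affine quadric cone is proper, and it is biholomorphic outside the preimage $A$ of the vertex. The sets $|s/t|\leq\varepsilon$ are deformation retracts of $\hat Y$ and intersect in $A$. So the compact analytic set $A$ has the cohomology of $S^{n+1}$. Its rational cohomology in degree $2\dim A$ has a basis indexed by the components of maximal dimension. Therefore $2\dim A=n+1$ and there is exactly one such component. The deck involution of $\hat Y$ preserves $A$ and is holomorphic, so it acts trivially on $H^*(A,\mathbb{Q})$ and has Lefschetz number $2$. It then has a fixed point, which is absurd.
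\end{proof}

\subsection{Quadrics disjoint from $P$}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Seg$ be a spherical $\beta$-integrable $2$-Segre structure on a compact $2n$-manifold $M$ which admits a Fano reduction. Then there is a closed totally real submanifold $P\subset\CP^{n+1}$, doubly covered by a topological $(n+1)$-sphere, with the following properties.
\begin{itemize}
\item[(i)] The twistor bundle $X$ is biholomorphic to $\CP^{n+1}\setminus P$, and its fibres are holomorphic discs with boundary on $P$.
\item[(ii)] The $\beta$-surfaces are $n$-spheres. Each consists of the discs whose boundary passes through a given point of $P$.
\item[(iii)] The torsion-free reductions of $\Seg$ correspond bijectively to the quadrics in $\CP^{n+1}$ which are disjoint from $P$. All these quadrics are smooth.
\end{itemize}
In particular, every torsion-free reduction makes $M$ biholomorphic to the smooth $n$-dimensional quadric.
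\end{theorem}

\begin{proof}
Statements (i) and (ii) follow from Lemmas~\ref{leafspace} and~\ref{blowdown} and Proposition~\ref{projective}. By Theorem~\ref{mettler}, a torsion-free reduction is a compact complex hypersurface in $X$ which is a section of $\rho$. It is algebraic by Chow's theorem and homologous to $M$, so it is a smooth quadric disjoint from $P$.

Conversely, let $M=\{q=0\}$ and let $q'$ be a quadratic form without zeros on $P$. As $\pi_1(P)$ is finite, the function $q'/q:P\to\C^*$ has a continuous logarithm. Its winding number along the boundary of every fibre of $\rho$ is therefore zero. The form $q$ has exactly one zero on each fibre, counted with multiplicity, so by the argument principle the same holds for $q'$. Thus $\{q'=0\}$ meets each fibre exactly once and transversally. It is smooth and is the image of a section, and Theorem~\ref{mettler} applies.
\end{proof}

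For the flat structure we have $P=\RP^{n+1}$, and (iii) is~\cite[Corollary 4.1]{Mettler}.

\section{The positive case}\label{sec:positive}

In this section $M$ is compact and $R$ is a positive reduction. We do not assume that $\Seg$ is spherical.

\subsection{A dichotomy for the $\beta$-surfaces}

We equip the leaves of $\F$ with the metric $b(\mu,\mu)$ and the normal bundle with the metric $\alpha^2+b(\nu,\nu)$. Since $B$ is compact, the leaves are complete, and $\nabla$ differs from their Levi-Civita connection by a uniformly bounded tensor. The constants below depend only on $R$.

Let $\tilde\Sigma$ be the universal cover of a leaf. Composition with $y$ identifies $W^*$ with the space of solutions of $\nabla\d\ell=-\ell\,b$ on $\tilde\Sigma$. By \eqref{bott}, the norm of $\ell$ as a conormal vector at $x$ is given by $|\ell|_x^2=\ell(x)^2+|\d\ell(x)|^2$. Let $\ell_x$ be the solution with $\ell_x(x)=1$ and $\d\ell_x(x)=0$.

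\begin{lemma}\label{contract}
There are $C,\varepsilon>0$ with the following property. If $z$ lies in the component of $\{\ell_x>0\}$ containing $x$, then the parallel transport of normal vectors from $z$ to $x$ has norm at most $Ce^{-\varepsilon\dist(x,z)}$.
\end{lemma}

\begin{proof}
Let $\ell\in W^*$ and put $g=\log\ell$ on $\{\ell>0\}$. Then $\nabla\d g=-b-\d g\otimes\d g$. Hence there is $\varepsilon\in(0,1)$ such that the Riemannian Hessian of $g$ is at most $-b/2$ wherever $|\d g|\leq\varepsilon$. All critical points of $g$ are therefore nondegenerate maxima. Moreover, once an ascending unit speed gradient line has $|\d g|\leq\varepsilon$, this quantity decreases at rate at least $1/2$, and the line ends at a critical point after length at most $2\varepsilon$.

Suppose that $\ell(x)>0$ and $|\d g(x)|\leq\varepsilon$. Let $x_0$ be the critical point reached from $x$, and let $U$ be the open set of points whose gradient line ends at $x_0$. The closure of $U$ in $\{\ell>0\}$ is invariant under the gradient flow, and $g\leq g(x_0)$ on it. So each gradient line in this closure reaches $|\d g|\leq\varepsilon$ and ends at a critical point. The basin of that point is open and meets $U$, so the point is $x_0$. Hence $U$ is the component of $\{\ell>0\}$ containing $x$.

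Since $g(x_0)\leq g(x)+2\varepsilon^2$, following gradient lines joins each $z\in U$ to $x$ by a path with
\begin{equation}\label{path}
\ell\geq\min\{\ell(x),\ell(z)\},\qquad \text{length}\leq6\varepsilon+\frac{g(x)-g(z)}{\varepsilon}.
\end{equation}
In particular $\ell(z)\leq C\ell(x)e^{-\varepsilon\dist(x,z)}$ on $U$.

If $|\d\ell(z)|\geq\ell(z)$, follow the Riemannian geodesic from $z$ in the direction of the gradient for a fixed small length. The differential equation for $\ell$ shows that $\ell\geq\ell(z)+\frac{s}{2}|\d\ell(z)|$ at distance $s$ along it. The geodesic thus stays in $U$, and applying the previous bound at its endpoint yields
\begin{equation}\label{decay}
|\ell|_z\leq C\,\ell(x)\,e^{-\varepsilon\dist(x,z)}\qquad\text{for all }z\in U.
\end{equation}

Now let $x,z$ be as in the statement, and let $\ell\in W^*$ be arbitrary with $|\ell|_x=1$. After changing its sign we may assume that $\ell(z)\geq0$. For $0\leq t\leq\varepsilon/2$ the solution $\ell^t=\ell_x+t\ell$ satisfies the assumption made above at $x$, and $\ell^t(z)\geq\ell_x(z)>0$. Consider the set of $t$ for which $x$ and $z$ lie in the same component of $\{\ell^t>0\}$. It contains $0$ and is open. It is closed by \eqref{path} and the Arzel\`a--Ascoli theorem. So \eqref{decay} applies to both $\ell^0$ and $\ell^{\varepsilon/2}$, and subtracting gives $|\ell|_z\leq Ce^{-\varepsilon\dist(x,z)}$ with a larger $C$. The claim follows by duality.
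\end{proof}

We parametrise the $\nabla$-geodesics in the leaves by arc length. They are then the orbits of a flow on the compact unit sphere bundle of $T\F$, and $\nabla_{\gamma'}\gamma'=a\gamma'$ for a function $a$. Call a segment $\gamma|_{[s_0,s_1]}$ \emph{free} if $\ell_{\gamma(s_0)}>0$ on it. A \emph{free line} is a complete geodesic all of whose segments are free.

For $\ell\in W^*$ the function $u=-(\ell\circ\gamma)'/(\ell\circ\gamma)$ satisfies
\begin{equation}\label{riccati}
u'=1+u^2+au .
\end{equation}
A segment is free if and only if the solution with $u(s_0)=0$ is finite on it. Solutions cross zero only upwards. By comparison, if some solution is finite and nonnegative on an interval, then every segment in that interval is free. In particular, subsegments of free segments are free. Since the zeros of $\ell_{\gamma(s_0)}\circ\gamma$ are simple, a limit of free segments whose lengths tend to infinity in both directions is a free line.

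\begin{lemma}\label{free}
A leaf is spherical if and only if the free segments in it have bounded length.
\end{lemma}

\begin{proof}
Pull back a round metric to $\tilde\Sigma$ by $[y]$. Its unparametrised geodesics are those of $\nabla$. A free segment maps into an open hemisphere, so its round length is less than $\pi$. If $\tilde\Sigma$ is compact, this bounds its length.

If $\tilde\Sigma$ is not compact, then $[y]$ is not a covering and the round metric is incomplete. So there is a geodesic $\gamma:[0,\infty)\to\tilde\Sigma$ of finite round length. Some $\ell\in W^*$ is positive on a terminal piece of it, and the corresponding solution of \eqref{riccati} eventually has constant sign. If $u\geq0$, we get arbitrarily long free segments. If $u\leq0$, we get them by reversing the direction.
\end{proof}

Call $x\in B$ \emph{contracting} if there are leafwise paths starting at $x$ along which parallel transport of normal vectors has arbitrarily small norm. The contracting points form a union of leaves, none of which is spherical.

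\begin{proposition}\label{dichotomy}
Either $\Seg$ is spherical or every point of $B$ is contracting. Each alternative persists under small smooth deformations of the pair $(\Seg,R)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a free line, lifted to $\tilde\Sigma$. It has finite round length and infinite length, so it leaves every compact set, and $\dist(\gamma(-s),\gamma(0))\to\infty$ as $s\to\infty$. By Lemma~\ref{contract}, the transport from $\gamma(0)$ to $\gamma(-s)$ tends to zero. The unit vectors tangent to free lines form a compact invariant set. Hence there is $\Lambda$ such that $\gamma|_{(-\infty,0]}$, traversed backwards, can be cut into pieces of length at most $\Lambda$, along each of which transport has norm less than $1/4$.

The holonomy maps of these pieces are defined on transversal discs of a uniform size and have uniformly bounded second derivatives. So there is $\delta>0$ such that each of them maps the transversal $\delta$-disc into the next one with derivative of norm at most $1/2$. Composing them shows that all points near $\gamma(0)$ are contracting.

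Let $\Omega$ be the interior of the set of contracting points. It is a union of leaves and contains every free line. By Lemma~\ref{free}, a non-spherical leaf accumulates on a free line, so it meets $\Omega$ and is contained in it. Thus $\Omega$ is the union of the non-spherical leaves. Its complement is open by Reeb stability, and $B$ is connected. This proves the dichotomy.

The first alternative holds if and only if there is no free line. This is an open condition, because free lines of a convergent sequence of structures subconverge to a free line. The second holds if and only if each point of $B$ is the start of a leafwise path along which transport has norm less than $1/2$. This is an open condition by compactness of $B$.
\end{proof}

\begin{theorem}\label{positive}
Let $\Seg$ be a $\beta$-integrable $2$-Segre structure on a compact manifold with a positive reduction $R$. Suppose that one of the following holds.
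\begin{itemize}
\item[(a)] Some $\beta$-surface is spherical.
\item[(b)] The holonomy of $R$ is contained in $S^1\cdot\mathrm{SL}(n,\R)$.
\item[(c)] A path of $\beta$-integrable structures with positive reductions joins $(\Seg,R)$ to the homogeneous one on $G_2^+(\R^{n+2})$.
\end{itemize}
Then $\Seg$ is spherical and all conclusions of Theorem~\ref{main} hold.
\end{theorem}

\begin{proof}
As $R$ is Fano, it suffices to exclude the second alternative of Proposition~\ref{dichotomy}. This is immediate in cases (a) and (c). In case (b) we have $\operatorname{tr}\phi=0$ on a holonomy bundle. By \eqref{bott}, the density $|\alpha\wedge\nu^1\wedge\cdots\wedge\nu^n|$ of the normal bundle is then parallel along the leaves. It is defined on the compact manifold $B$, so no point is contracting.
\end{proof}

\begin{remark}
For $n=2$, case (b) is that of a compact scalar-flat indefinite K\"ahler surface whose Ricci form is a positive $(1,1)$-form. Its null geodesics are great circles in the $\beta$-surfaces, so they are all closed. Their closedness is a hypothesis in~\cite[Theorem~D]{LM}.
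\end{remark}

\subsection{Existence of global reductions}

The next statement is a version of Kodaira's stability theorem~\cite{Kodaira}. We include the proof because our deformations are not holomorphic families.

\begin{proposition}\label{open}
Among the $\beta$-integrable $2$-Segre structures on a compact manifold, those which admit a global positive reduction form an open set in the $C^\infty$-topology.
\end{proposition}

\begin{proof}
Let $\Seg'$ be close to $\Seg$. Identifying the two twistor bundles, we obtain an integrable complex structure $\AJ'$ close to $\AJ$ on a fixed neighbourhood of $M\subset X$. Let $\chi',\kappa'$ be the $(1,0)$-parts of $\chi,\kappa$ with respect to $\AJ'$. For a $C^1$-small section $s$ of $N$, write
\begin{equation}\label{graph}
s^*\kappa'=A_j\,s^*\chi'^j+\Theta_j\,s^*\overline{\chi'^j},\qquad\Theta=\Theta_j\bar\zeta^j .
\end{equation}
Then $\Theta$ is an $N$-valued $(0,1)$-form which vanishes if and only if the graph of $s$ is $\AJ'$-complex. At $(\AJ',s)=(\AJ,0)$ it vanishes and its linearisation in $s$ is $\bar\partial$. The implicit function theorem in H\"older spaces, applied on the orthogonal complement of $H^0(M,N)$, gives a $C^2$-small solution $s$ of $\bar\partial^*\Theta=0$. It is smooth by elliptic regularity.

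Since $\AJ'$ is integrable, $\d\chi'$ and $\d\kappa'$ lie in the ideal generated by $\chi'$ and $\kappa'$. Differentiating \eqref{graph} and reducing modulo $s^*\chi'$ therefore gives a linear equation
$$
\bar\partial\Theta=a_1\cdot\nabla\Theta+a_0\cdot\Theta .
$$
By \eqref{twistor} the coefficients $a_0,a_1$ vanish at $(\AJ,0)$, so they are uniformly small. Kodaira's vanishing theorem gives $H^1(M,N)=0$, as $N\otimes K_M^{-1}$ is ample. Hence $\|\Theta\|_{W^{1,2}}\leq C\|\bar\partial\Theta\|_{L^2}$, which forces $\Theta=0$. By Theorem~\ref{mettler} the graph of $s$ is a torsion-free reduction of $\Seg'$. It is positive because it is $C^2$-close to $R$.
\end{proof}

\subsection{Finsler spheres}

Suppose now that $\Seg$ is spherical. By \eqref{hess}, the map $y$ embeds each leaf as a strongly convex hypersurface enclosing the origin in the corresponding tangent space of $P$. This is the indicatrix of a Finsler metric on $P$ with geodesic flow $\Phi_t$, and its flag curvature is $1$ by~\cite{Bryant}. Let $Q\subset\CP^{n+1}$ be the quadric corresponding to $R$.

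\begin{proposition}\label{unique}
The fibres of $\rho$ are the only holomorphic discs, smooth up to the boundary, which have boundary on $P$ and meet $Q$ exactly once, counted with multiplicity. Consequently the pair $(P,Q)$, up to projective equivalence, is a complete invariant of $(M,\Seg,R)$.
\end{proposition}

\begin{proof}
The function $r=-\frac12\log|w|$ satisfies
$$
\i\partial\bar\partial r=-\tfrac12\d\alpha=\tfrac{\i}{4}(1-|w|^2)^{-1}b_{ij}\chi^i\wedge\bar\chi^j\geq0
$$
on $X\setminus M$. It is nonnegative and vanishes on $P$, so it is plurisubharmonic on $Y$. Let $\Delta$ be a disc as in the statement, parametrised so that $\Delta(0)\in Q$, and put $c(\theta)=\Delta(e^{2\i\theta})$. The maximum principle gives $r(\Delta(e^{2\i\theta-2\delta}))\leq\delta$. In the charts of Lemma~\ref{blowdown}, $r$ agrees to first order with the Finsler norm of $\Im z$. Letting $\delta\to0$ shows that $c$ has speed at most $1$.

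The loop $c|_{[0,\pi]}$ is homotopic in $Y$ to a meridian of $Q$, so it lifts to a path in $\tilde P$ from a point $q$ to $\psi(q)$. By the proof of Lemma~\ref{leafspace}, no geodesic from $q$ reaches $\psi(q)$ before time $\pi$. So the distance from $q$ to $\psi(q)$ is $\pi$, and $c$ is a unit speed geodesic. Hence $\Delta$ has the same boundary values as a fibre of $\rho$ and coincides with it.

Thus $(P,Q)$ determines the discs. They determine $\Seg$ by Theorem~\ref{main}(ii), and $Q$ then determines $R$. Conversely, the construction of $(Z,P,Q)$ is canonical.
\end{proof}

\begin{corollary}\label{finsler}
Consider a Finsler metric of constant flag curvature $1$ on $S^{n+1}$, $n\geq2$, whose geodesics are all closed and of the same length. It is the lift of the metric determined by a pair $(P,Q)$ as above. The Finsler metrics of constant flag curvature $1$ with the same oriented geodesics correspond bijectively to an open set of quadrics disjoint from $P$. In particular, they form a complex manifold of dimension $(n+1)(n+4)/2$.
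\end{corollary}

\begin{proof}
By~\cite{Bryant}, the compact manifold $M$ of oriented geodesics carries a $2$-Segre structure with a positive reduction, and the geodesics through a point form a $\beta$-surface. The unit tangent bundle of $S^{n+1}$ is simply connected and covers $B$, so it equals $\tilde B$. Hence the structure is spherical and $S^{n+1}=\tilde P$. The Segre structure depends only on the oriented geodesics, so the metrics in question are its positive reductions. Positivity is an open condition, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
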